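\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[tmargin=2.0cm,bmargin=2.0cm,lmargin=3.0cm,rmargin=3.0cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\halmos}{\hfill\mbox{$\Box$}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\halmos\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bom}{\boldsymbol{\omega}}
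\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Wo}{\mathcal{W}^{(\omega)}}
\newcommand{\Zo}{\mathcal{Z}^{(\omega)}}

\begin{document}
\title{A short proof of the two-sided exit identities for omega-killed Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spectrally negative Markov additive process (MAP) killed at a rate $\omega$ which depends on its level and on the state of the environment. Czarna, Kaszubowski, Li and Palmowski solved the two-sided exit problem for this process in terms of $\omega$-scale matrices. We prove their theorem by stopping one martingale and inverting one Laplace transform. All we assume about the classical scale matrix is its definition through that transform, so no exit identity or resolvent formula for the unkilled process is needed. The resolvent on a bounded interval comes from the same computation. We also correct one of the two equations given by these authors for the second $\omega$-scale matrix.
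\end{abstract}

\section{Introduction}

Markov additive processes (MAPs) describe insurance reserves, workloads and prices whose dynamics switch between several regimes. Killing at a state-dependent rate $\omega$ allows one to treat variable discounting, occupation times and bankruptcy in a single model. For spectrally negative L\'evy processes, the exit problems under such killing were solved by Li and Palmowski \cite{LP}, who observed the process at Poissonian times. Czarna, Kaszubowski, Li and Palmowski \cite{CKLP} carried this method over to MAPs, with separate arguments for the upward exit, the invertibility of the $\omega$-scale matrix, the downward exit and the resolvent. The shortest earlier argument that we know of is a scalar one, due to Li and Zhou \cite{LZ}, who replaced the Poissonian observer by the Feynman--Kac formula. Recently, Noba and P\'erez \cite{NP} treated L\'evy processes killed by general additive functionals. All these proofs start from the exit identities and the resolvent of the process without state-dependent killing. For MAPs, those results were obtained in \cite{IP,I} by means of occupation densities.

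We work with the same class of processes as \cite{CKLP}. Let $(X,J)$ be a c\`adl\`ag MAP with values in $\R\times E$, where $E=\{1,\dots,N\}$, relative to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions. The environment $J$ is an irreducible Markov chain with transition rate matrix $\bQ$. As long as $J=i$, the level $X$ moves like a L\'evy process $X^i$, and a transition from $i$ to $j\ne i$ adds to it an independent jump distributed as $U_{ij}\le0$. Every $X^i$ is spectrally negative, which means, as in \cite{IP}, that it has no positive jumps and its paths are not a.s.\ non-increasing.

The contribution of this paper is a direct proof of the main result of \cite{CKLP}, Theorem 3.1 there, which bypasses the unkilled problem. Dynkin's formula for exponentials says that the Laplace transform of the killed resolvent, multiplied by the matrix exponent, is the transform of an explicit signed measure $\bnu$. Dividing by the exponent amounts to convolving with the scale matrix, and this gives the resolvent density. It remains to integrate the equations defining the $\omega$-scale matrices against $\bnu$. The upward exit identity then turns out to say that the left-continuous resolvent density vanishes at the lower barrier.

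The tools are classical. The martingale is that of Asmussen and Kella \cite{AK}, and martingales of this kind were applied to exit problems for L\'evy processes in \cite{KP05}. Recovering an occupation measure by dividing by the exponent is also a known device in Skorokhod embedding; see \cite{DGPR}. The $\omega$-scale matrices and the form of the identities come from \cite{LP,CKLP}.

Section \ref{Prel} fixes the notation and collects what we need about the scale matrix. Section \ref{Main} defines the $\omega$-scale matrices and states the results. Two elementary lemmas are proved in Appendix \ref{AppA}, and the theorems in Appendix \ref{AppB}. We do not revisit the one-sided problems, which are deduced in \cite{CKLP} from the two-sided ones by taking limits.

\section{Preliminaries}\label{Prel}

We write $\E_{x,i}$ for the expectation given $(X_0,J_0)=(x,i)$, and $\E_x[\,\cdot\,,J_\kappa|J_0]$ for the matrix with entries $\E_{x,i}[\,\cdot\,,J_\kappa=j]$. Let $\psi_i$ be the Laplace exponent of $X^i$ and put $U_{ii}=0$. For $\alpha\ge0$,
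\begin{equation}\label{F}
\E_x\big[e^{\alpha X_t},J_t|J_0\big]=e^{\alpha x}e^{t\bF(\alpha)},\qquad
\bF(\alpha)=\mathrm{diag}\big(\psi_i(\alpha)\big)+\big(Q_{ij}\,\E e^{\alpha U_{ij}}\big)_{i,j}.
\end{equation}
The last matrix is bounded in $\alpha$, and $\bF(0)=\bQ$. We recall from \cite[Chapters I, VI and VII]{B} that, as $\alpha\to\infty$, we have $\psi_i(\alpha)=O(\alpha^2)$ and $\psi_i(\alpha)/\alpha\to b_i\in(0,\infty]$. If $b_i<\infty$, then $X^i$ has bounded variation and drift $b_i$, and $X^i_t/t\to b_i$ a.s.\ as $t\downarrow0$.

The scale matrix $\bW$ is the function which vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{W}
\int_0^\infty e^{-\alpha z}\bW(z)\,dz=\bF(\alpha)^{-1}\quad\text{for all large }\alpha,
\end{equation}
the integral being absolutely convergent. Its existence, without which the results cannot be stated, is part of \cite[Theorem 1]{IP}; see also \cite{KP08}. We use nothing else from the fluctuation theory of MAPs. The second scale matrix is
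\[
\bZ(x)=\bI-\int_0^x\bW(z)\,dz\;\bQ,
\]
so that $\bZ(x)=\bI$ for $x\le0$. The next two facts are known from \cite{IP}. We derive them from \eqref{W} in Appendix \ref{AppA}.

\begin{lemma}\label{lemW}
{\rm(i)} $\bW(0)=\mathrm{diag}(1/b_1,\dots,1/b_N)$, where $1/\infty=0$.

\noindent{\rm(ii)} If $v\in\R^N$, $\ell>0$ and $\bW(z)v=0$ for all $z\in[0,\ell]$, then $v=0$.
\end{lemma}

\begin{definition}
A killing intensity is a family of bounded measurable functions $\omega_i:\R\to[0,\infty)$, $i\in E$. We put
\[
\bom(x)=\mathrm{diag}\big(\omega_1(x),\dots,\omega_N(x)\big),\qquad
\Gamma_t=\exp\Big(-\int_0^t\omega_{J_s}(X_s)\,ds\Big).
\]
\end{definition}

Finally, $\tau_c^+=\inf\{t>0:X_t\ge c\}$ and $\tau_d^-=\inf\{t>0:X_t<d\}$ are the first passage times.

\section{Main results}\label{Main}

\subsection{Omega scale matrices}

Below, $\int_y^x$ is understood to be zero when $x\le y$.

\begin{lemma}\label{lemV}
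Let $y\in\R$ and let $\bh$ be a locally bounded measurable matrix function on $\R$. Exactly one locally bounded measurable $\bH$ satisfies
\begin{equation}\label{V}
\bH(x)=\bh(x)+\int_y^x\bW(x-z)\bom(z)\bH(z)\,dz,\qquad x\in\R.
\end{equation}
\end{lemma}

The $\omega$-scale matrices are the solutions of
\begin{align}
\Wo(x,y)&=\bW(x-y)+\int_y^x\bW(x-z)\bom(z)\Wo(z,y)\,dz,\label{Wo}\\
\Zo(x,y)&=\bZ(x-y)+\int_y^x\bW(x-z)\bom(z)\Zo(z,y)\,dz.\label{Zo}
\end{align}
In particular,
\begin{equation}\label{bdry}
\Wo(x,y)=\bzero\ \ (x<y),\qquad \Wo(y,y)=\bW(0),\qquad \Zo(x,y)=\bI\ \ (x\le y).
\end{equation}

\subsection{Exit problems and resolvents}

The following is Theorem 3.1 of \cite{CKLP}; see Remark \ref{remZ} concerning $\Zo$.

\begin{theorem}\textbf{(Two-sided exit problem)}\label{exit}\\
Let $d<c$. Then $\Wo(c,d)$ is invertible, and for $d\le x\le c$:
\begin{itemize}
\item[(i)] $\displaystyle \bA^{(\omega)}_d(x,c):=\E_x\big[\Gamma_{\tau_c^+},\tau_c^+<\tau_d^-,J_{\tau_c^+}|J_0\big]=\Wo(x,d)\Wo(c,d)^{-1}$;
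\item[(ii)] $\displaystyle \bB^{(\omega)}_d(x,c):=\E_x\big[\Gamma_{\tau_d^-},\tau_d^-<\tau_c^+,J_{\tau_d^-}|J_0\big]$
\[
=\Zo(x,d)-\Wo(x,d)\Wo(c,d)^{-1}\Zo(c,d).
\]
\end{itemize}
\end{theorem}

The same proof gives Theorem 3.2(i) of \cite{CKLP}.

\begin{theorem}\textbf{(Resolvent)}\label{res}\\
Let $d<c$ and $d\le x\le c$. On $[d,c]$,
\begin{align*}
\bU^{(\omega)}_{(d,c)}(x,dy)&:=\int_0^\infty\E_x\big[\Gamma_t,X_t\in dy,\,t<\tau_d^-\wedge\tau_c^+,J_t|J_0\big]\,dt\\
&\phantom{:}=\Big(\Wo(x,d)\Wo(c,d)^{-1}\Wo(c,y)-\Wo(x,y)\Big)\,dy.
\end{align*}
\end{theorem}

For $\omega\equiv0$ these are the classical formulas of \cite{IP,I}, which are thus consequences of the proof.

\begin{remark}\label{remZ}\rm
The arXiv version of \cite{CKLP} gives two equations for $\Zo$, and they disagree when $N\ge2$. Equation (3.8) there, taken with $\delta=0$, is our \eqref{Zo}. Equation (3.5) there has $\bI$ in place of $\bZ(x-y)$, and with that choice part (ii) is false. Indeed, for $\omega\equiv0$ it would give $\bA^{(0)}_d(x,c)+\bB^{(0)}_d(x,c)=\bI$, that is, the environment would a.s.\ be in its initial state at the exit time. Appendix \ref{AppB} shows that if $\Zo$ is defined by (3.5) of \cite{CKLP}, then the term $\bU^{(\omega)}_{(d,c)}(x,[d,c])\,\bQ$ must be added to the right-hand side of (ii). This term has zero row sums, and it vanishes when $N=1$.
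\end{remark}

\appendix

\section{Proofs of Lemmas \ref{lemW} and \ref{lemV}}\label{AppA}

\begin{proof}[Proof of Lemma \ref{lemW}]
By \eqref{W}, $\bW(0)=\lim_{\alpha\to\infty}\alpha\bF(\alpha)^{-1}$. Since $\bF(\alpha)-\mathrm{diag}(\psi_i(\alpha))$ is bounded and each $\psi_i(\alpha)\to\infty$, this limit is $\lim\mathrm{diag}(\alpha/\psi_i(\alpha))$, which proves (i). In (ii), we have
\[
v=\bF(\alpha)\int_\ell^\infty e^{-\alpha z}\bW(z)v\,dz=O(\alpha^2e^{-\alpha\ell})\quad\text{as }\alpha\to\infty,
\]
so $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemV}]
For $x\le y$ the equation reads $\bH=\bh$. Let $K$ be the integral operator in \eqref{V}, acting on bounded measurable functions on $[y,y+\ell]$. Its kernel is bounded by some $C$, so $\|K^n\|\le(C\ell)^n/n!$ in the supremum norm. Hence $\sum_{n\ge0}K^n\bh$ is the unique solution on $[y,y+\ell]$, for every $\ell>0$.
\end{proof}

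\section{Proofs of main results}\label{AppB}

Fix $d<c$ and $x\in[d,c]$. Put $\tau=\tau_c^+\wedge\tau_d^-$, and abbreviate the matrices and the measure defined in Theorems \ref{exit} and \ref{res} to $\bA$, $\bB$ and $\bU(dy)$. Define the matrix-valued measures
\[
\bmu(dz)=\E_x\big[\Gamma_\tau,X_\tau\in dz,\tau<\infty,J_\tau|J_0\big],\qquad
\bnu(dz)=\bmu(dz)+\bU(dz)\bom(z)-\bI\,\delta_x(dz).
\]
Since $X$ has no positive jumps, $\bmu$ consists of the mass $\bA$ at $c$ and a total mass $\bB$ on $(-\infty,d]$. The measure $\bU$ is carried by $[d,c]$. For a matrix function $\bH$ we write $\langle\bnu,\bH\rangle=\int\bnu(dz)\bH(z)$, with the factors in this order, and likewise for $\bmu$.

\subsection{The basic identity}

\begin{lemma}\label{lemD}
The measures $\bU$ and $\bnu$ are finite, and for every $\alpha\ge0$,
\begin{equation}\label{dynkin}
\int e^{\alpha z}\bnu(dz)=\int e^{\alpha y}\bU(dy)\;\bF(\alpha).
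\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t$ be the row vector with $e^{\alpha X_t}$ in position $J_t$ and zeros elsewhere. By \eqref{F} and the Markov property, $\E[Y_{t+s}|\mathcal F_t]=Y_te^{s\bF(\alpha)}$. Therefore $M_t=Y_t-\int_0^tY_s\bF(\alpha)\,ds$ is a martingale.

First take $\alpha$ so large that all row sums of $\bF(\alpha)$ are at least $1$. Stopping $M$ at $t\wedge\tau$ and summing its coordinates gives $e^{\alpha d}\,\E_{x,i}[t\wedge\tau]\le e^{\alpha c}$. Thus $\E_{x,i}\tau<\infty$, and the measures are finite.

Now let $\alpha\ge0$ be arbitrary. Integration by parts gives
\[
\Gamma_tY_t-Y_0-\int_0^t\Gamma_sY_s\big(\bF(\alpha)-\bom(X_s)\big)\,ds=\int_0^t\Gamma_s\,dM_s.
\]
On $[0,\tau]$ we have $X\le c$, so this local martingale is bounded there by a constant times $1+\tau$. Hence it has mean zero at $\tau$ under each $\E_{x,i}$. This is the $i$-th row of \eqref{dynkin}.
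\end{proof}

\begin{lemma}\label{lemU}
The function $\bu(y):=\langle\bnu,\bW(\cdot-y)\rangle$ is a density of $\bU$, and $\bu(d)=\bzero$.
\end{lemma}

\begin{proof}
For large $\alpha$, Fubini's theorem, \eqref{W} and \eqref{dynkin} give
\[
\int e^{\alpha y}\bu(y)\,dy=\int e^{\alpha z}\bnu(dz)\;\bF(\alpha)^{-1}=\int e^{\alpha y}\bU(dy).
\]
Both $\bu(y)\,dy$ and $\bU(dy)$ are carried by $(-\infty,c]$, so they are equal by the uniqueness theorem for Laplace transforms. In particular, $\bu=\bzero$ a.e.\ on $(-\infty,d)$. The function $\bW$ is right-continuous on $\R$ and bounded on every left half-line, so $\bu$ is left-continuous by dominated convergence. Hence $\bu(d)=\bzero$.
\end{proof}

Suppose now that $\bH$ solves \eqref{V} with $y=d$ and is bounded on $(-\infty,c]$. Since $\bW$ vanishes on $(-\infty,0)$, this means in particular that
\[
\bH(z)=\bh(z)+\int_d^c\bW(z-w)\bom(w)\bH(w)\,dw,\qquad z\le c.
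\]
Integrating against $\bnu$ and using Lemma \ref{lemU}, we get
\[
\langle\bnu,\bH\rangle=\langle\bnu,\bh\rangle+\int\bU(dw)\bom(w)\bH(w).
\]
The last term also occurs on the left, by the definition of $\bnu$. Cancelling it leaves the basic identity
\begin{equation}\label{key}
\langle\bmu,\bH\rangle-\bH(x)=\langle\bnu,\bh\rangle.
\end{equation}

\subsection{Proof of Theorem \ref{exit}}

\subsubsection{Proof of the case $(i)$}

Take $\bH=\Wo(\cdot,d)$ in \eqref{key}. The right-hand side is $\bu(d)=\bzero$, so by \eqref{bdry},
\[
\Wo(x,d)=\bA\,\Wo(c,d)+\bmu(\{d\})\bW(0).
\]
The last term is zero. To see this, note that by Lemma \ref{lemW}(i) it involves only the events $\{X_\tau=d,J_\tau=j\}$ with $b_j<\infty$. On such an event $\tau=\tau_d^-$, so $X$ visits $(-\infty,d)$ at times arbitrarily soon after $\tau$. However, $X^j_t/t\to b_j>0$, so the process started from $(d,j)$ a.s.\ stays above $d$ for a while. By the strong Markov property these events are null. Thus
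\begin{equation}\label{up}
\Wo(x,d)=\bA^{(\omega)}_d(x,c)\,\Wo(c,d)\quad\text{for every }x\in[d,c].
\end{equation}

If $\Wo(c,d)v=0$, then $\Wo(\cdot,d)v=0$ on $[d,c]$ by \eqref{up}. Equation \eqref{Wo} then gives $\bW(\cdot)v=0$ on $[0,c-d]$, and $v=0$ by Lemma \ref{lemW}(ii). So $\Wo(c,d)$ is invertible, and \eqref{up} is the required formula.
\halmos

\subsubsection{Proof of the case $(ii)$}

Take $\bH=\Zo(\cdot,d)$ in \eqref{key}. Here $\bh(z)=\bI-\int_d^c\bW(z-w)\,dw\,\bQ$ for $z\le c$. By Lemma \ref{lemU} and by \eqref{dynkin} with $\alpha=0$,
\[
\langle\bnu,\bh\rangle=\bnu(\R)-\bU([d,c])\,\bQ=\bzero.
\]
In view of \eqref{bdry}, identity \eqref{key} becomes $\bA\,\Zo(c,d)+\bB=\Zo(x,d)$. Substituting $\bA$ from (i) finishes the proof.
\halmos

\medskip
For $\bh\equiv\bI$ the right-hand side of \eqref{key} is instead $\bnu(\R)=\bU([d,c])\bQ$. This is the additional term in Remark \ref{remZ}.

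\subsection{Proof of Theorem \ref{res}}

Let $d<y\le c$. As $\Wo(\cdot,y)$ vanishes below $y$, the lower limit of the integral in \eqref{Wo} may be replaced by $d$. So \eqref{key} applies with $\bH=\Wo(\cdot,y)$ and $\bh=\bW(\cdot-y)$, and gives
\[
\bA\,\Wo(c,y)-\Wo(x,y)=\bu(y).
\]
The result follows from Lemma \ref{lemU} and Theorem \ref{exit}(i).
\halmos

\end{document}
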